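# A short proof of the crossing-type dichotomy for 1-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabello, Dobler, Fijavž, Hamm and Wagner proved a dichotomy for recognizing 1-planar graphs with restricted crossing types, for both topological and straight-line drawings. Each such problem is either fixed-parameter tractable by treewidth or NP-complete on graphs of bounded pathwidth. We give a short proof of the whole theorem. It needs no reduction to 3-connected graphs, no SPR-trees and no chordal completions. It also shows that each tractable class is defined by one monadic second-order sentence about the input graph, and that each hard case is already hard at pathwidth 4.

## 1. Introduction

Graphs are finite and simple. A drawing is *1-planar* if every edge is crossed at most once and adjacent edges do not cross. For two disjoint edges $ab,cd$ of $G$, call $ac,ad,bc,bd$ their *rim pairs*. Following Biedl and Murali [1], the *type* of $\{ab,cd\}$ records which rim pairs are edges of $G$:

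| Rim pairs that are edges | Type |
|---|---|
| all four | full |
| three | almost full |
| two, disjoint | bowtie |
| two, sharing a vertex | arrow |
| one | chair |
| none | × |

The first three types are exactly those in which the two edges lie on a common 4-cycle. For a set $\mathcal S$ of types, an *$\mathcal S$-drawing* is a 1-planar drawing in which every crossing pair has its type in $\mathcal S$.

**Theorem 1.** *Fix $\mathcal S$. Consider the two properties "$G$ has an $\mathcal S$-drawing" and "$G$ has a straight-line $\mathcal S$-drawing".*

*(a) If $\mathcal S\subseteq\{\text{full},\text{almost full},\text{bowtie}\}$, each property is expressed by an $\mathrm{MSO}_2$ sentence. Hence each is decidable in time $f(\mathrm{tw}(G))\cdot|V(G)|$ for a computable function $f$.*

*(b) Otherwise, deciding either property is NP-complete, even on graphs with pathwidth at most 4 and a feedback vertex set of size 3.*

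### Previous work

The dichotomy is due to Cabello, Dobler, Fijavž, Hamm and Wagner [3], with "fixed-parameter tractable" in (a) and an unspecified constant pathwidth in (b). To my knowledge, theirs is the only proof.

For (a), they reduce to internally 3-connected graphs. In the straight-line case this takes several redrawing lemmas and two recursive algorithms, on the block tree and the SPR-tree, which track a prescribed outer vertex. They then build an auxiliary graph from a chordal completion, bound its treewidth and apply Courcelle's theorem to it. For (b), they adapt a reduction of Grigoriev and Bodlaender [9], using a non-planar gadget that is analysed by counting Kuratowski subdivisions.

Explicit hardness bounds were known when all types are allowed. Gima, Kobayashi and Okada [8] obtained pathwidth 4 and feedback vertex number 3 for topological drawings. Firbas [6] obtained the bounds 15 and 48, respectively, for straight-line drawings.

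### What is new

The main contribution is the proof of (a), which has two ingredients.

1. One redrawing step, common to both settings, shows that the crossing pairs of a crossing-minimal drawing are definable in $G$ itself (Section 3). Neither connectivity nor treewidth is used.
2. Straightenability is captured by one combinatorial condition on a planarization. The condition is shown to be sufficient by a flipping argument (Section 5).

For (b), we observe that the graph of [8], with a few edges added, handles all three hard types in both settings. We include a complete proof. Definability in $G$ and the explicit bounds in (b) strengthen the theorem of [3].

Several ideas are borrowed. The plan of testing a planarization in $\mathrm{MSO}_2$, and the use of flags to distinguish two crossings, are as in [3]. Coding by orientations of bounded out-degree is standard for sparse graphs (see [5]), as is surrounding crossings by 4-cycles. Insertions of a subdrawing into a thin disc appear in [3, 6]. Hong and Nagamochi [10] characterized the drawings that can be straightened after re-embedding with the same crossing pairs. Section 5 proves a statement of this kind from scratch, in a form suited to logic.

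### Results used

Besides elementary facts about planar graphs, including their characterization by $K_5$ and $K_{3,3}$ minors, we use three results.

* **Courcelle [4], with Bodlaender [2].** $\mathrm{MSO}_2$ is the logic that quantifies over vertices, edges, vertex sets and edge sets. Every fixed $\mathrm{MSO}_2$ sentence can be tested in time $f(\mathrm{tw}(G))\cdot|V(G)|$ for a computable $f$.
* **Thomassen [11].** A straight-line 1-planar drawing has no B- or W-configuration (defined in Section 2). Conversely, if a 1-planar drawing has neither, then the graph has a straight-line drawing with the same crossing pairs.
* **Garey and Johnson [7].** Bin Packing is NP-complete even when all numbers are written in unary.

## 2. Corners

As usual, curves are piecewise smooth. Suppose that edges $sv$ and $tw$ cross at a point $x$ in a 1-planar drawing. The arc that follows $sv$ from $s$ to $x$, and then $tw$ from $x$ to $t$, is a *corner on $\{s,t\}$*. Its *far ends* are $v$ and $w$. Thus a crossing has four corners, one on each rim pair.

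The half-edges $xv$ and $xw$ leave the corner on the same side. We say that the corner *points* to that side. Thomassen's obstructions are as follows.

* A *B-configuration* is an edge $st$ and a corner on $\{s,t\}$ that points to the inside of the closed curve they form.
* A *W-configuration* is two corners on the same pair that both point to the inside of the closed curve they form.

A drawing is *W-free* if it has no W-configuration.

No third edge crosses a corner. So behind a corner on $\{s,t\}$ there is room for a *lens*: a thin closed disc that has $s$ and $t$ on its boundary and is otherwise disjoint from the drawing. There is also room for a lens on either side of an uncrossed edge $st$. We will twice move part of a drawing from a closed disc into a lens by a homeomorphism. Such a map sends the inside of every simple closed curve to the inside of its image.

The corners on a fixed pair $\{s,t\}$ meet only at $s$ and $t$. They cut the plane into *$st$-regions*, which have the following properties.

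* **(R1)** One region is unbounded. Every other region is the inside of a closed curve formed by two corners.
* **(R2)** Each corner points into one region, which contains both its far ends. At most two corners point into any region.
* **(R3)** Each component $K$ of $G-\{s,t\}$ lies in one region $R$, and all edges with an end in $K$ lie in the closure $\overline R$.

Properties (R2) and (R3) hold because the only edges that meet a corner outside $\{s,t\}$ are the two edges that form it.

## 3. The crossing pairs are definable

Call a drawing of $G$ *minimal* if it has the fewest crossings among all $\mathcal S$-drawings, or the fewest among all W-free $\mathcal S$-drawings. In each case the drawing must itself belong to the class in question.

**Lemma 2.** *In a minimal drawing $D$, if a corner on $\{s,t\}$ points into a bounded $st$-region, then its far ends lie in the same component of $G-\{s,t\}$.*

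*Proof.* Let the corner be formed by $sv$ and $tw$, and let it point into the bounded region $R$. Let $K$ be the component of $G-\{s,t\}$ containing $v$, and suppose $w\notin K$. Let $H$ be the subgraph formed by the edges with an end in $K$. By (R3), $H$ is drawn in the closed disc $\overline R$.

Move $H$ into a lens behind the corner, by a homeomorphism from $\overline R$ that fixes $s$ and $t$. This creates no new crossing pair, and $H$ no longer crosses $G-K$. In particular, $sv$ no longer crosses $tw$. The type of a pair does not depend on the drawing, so we obtain an $\mathcal S$-drawing with fewer crossings.

To contradict minimality, it remains to check that the new drawing is W-free if $D$ is. Each of its corners lies in $H$ or in $G-K$, and neither part contains a W-configuration. A W-configuration would therefore have one corner in each part. Both would be on $\{s,t\}$, since the parts share no other vertices.

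But a corner on $\{s,t\}$ in $H$ has its far ends in $K$, so it pointed into $R$ in $D$. It differs from the given corner, because $w\notin K$. These two corners formed a W-configuration in $D$, a contradiction. ∎

A *dart* is an ordered pair of adjacent vertices. A *template* is a 4-tuple $(A_1,A_2,A_3,A_4)$ of sets of darts, marked either *plain* or *strict*. A 4-cycle $abcd$ *fits* the template if

$$(a,b)\in A_1,\qquad (b,c)\in A_2,\qquad (c,d)\in A_3,\qquad (d,a)\in A_4,$$

and, when the template is strict, $a$ and $c$ lie in the same component of $G-\{b,d\}$. The template *generates* the pair $\{ab,cd\}$ for every cycle $abcd$ that fits it.

**Lemma 3.** *Let $\mathcal S\subseteq\{\text{full},\text{almost full},\text{bowtie}\}$. For every minimal drawing there are 500 templates that together generate exactly its crossing pairs.*

*Proof.* The graph $G$ is the union of two planar graphs: put one edge of each crossing pair in the first, and all other edges in the second. Planar graphs are 5-degenerate, so we can orient $G$ with all out-degrees at most 10. Give the out-edges of each vertex distinct numbers from $\{1,\dots,10\}$.

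Give every corner a *flag*: 1 or 2 if it points into a bounded region, and 3 or 4 otherwise. By (R2), we can give different flags to any two corners on the same pair that point into the same region.

For each crossing, fix a 4-cycle $abcd$ in which $ab$ and $cd$ are the crossing edges. Name its vertices so that $ad$ is directed from $a$ to $d$. The *colour* of the crossing records:

* the number of the edge $a\to d$;
* whether $b\to c$ or $c\to b$, and the number of that edge;
* if $c\to b$, the flag of the crossing's corner on $\{b,d\}$, whose far ends are $a$ and $c$.

There are $10\cdot(10+10\cdot4)=500$ colours. For each colour, let $A_1,\dots,A_4$ collect the darts $(a,b),(b,c),(c,d),(d,a)$, respectively, of the crossings of that colour. Mark this template strict if the colour includes flag 1 or 2, and plain otherwise. By Lemma 2, the template generates every crossing pair of its colour.

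Conversely, let $abcd$ fit this template. We show that $ab$ crosses $cd$. Since $(a,b)\in A_1$ and $(c,d)\in A_3$, there are crossings $x$ and $y$ of this colour with cycles $abc'd'$ and $a'b'cd$, respectively. The edges $ad$ and $ad'$ are out-edges of $a$ with the same number, so $d'=d$.

If the colour says $b\to c$, then likewise $c'=c$, and $x$ is a crossing of $ab$ and $cd$.

If the colour says $c\to b$, then likewise $b'=b$. So $x$ has a corner on $\{b,d\}$ with far end $a$, and $y$ has a corner on $\{b,d\}$ with far end $c$. These corners have the same flag. They also point into the same $bd$-region. For flags 3 and 4 it is the unbounded region. For flags 1 and 2 the template is strict, so $a$ and $c$ lie in the same region by (R3). Hence $x=y$, and this is a crossing of $ab$ and $cd$. ∎

## 4. Replacing crossings by wheels

A *pairing* of $G$ is a set $M$ of pairs of disjoint edges such that no edge is in two pairs. Define a simple graph $G_M$ as follows. First delete all paired edges. Then, for each $\{ab,cd\}\in M$, add a new vertex (a *hub*), join it to $a,b,c,d$ by four *spokes*, and add any missing edges of the *rim* cycle $acbd$. Each pair thus becomes a wheel.

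Consider a plane embedding of $G_M$, a hub $x$, and an edge $st$ of its rim. The other two rim vertices are adjacent, so they lie on the same side of the triangle $xst$. Call the triangle *bad* if they lie inside it. An embedding is *good* if it has no bad triangle.

**Lemma 4.** *Let $M$ be a pairing of $G$.*

1. *If $M$ is the set of crossing pairs of a 1-planar drawing $D$, then $G_M$ is planar.*
2. *If $G_M$ is planar, then $G$ has a 1-planar drawing whose crossing pairs all belong to $M$.*
3. *If $G_M$ has a good embedding, then $G$ has such a drawing with straight edges.*

*Proof.* (1) Turn each crossing into a hub, and draw a new edge closely behind every corner. This gives a plane multigraph $D^+$ whose underlying simple graph is $G_M$. Note for later that the four new edges around a hub enclose its spokes.

(2) Embed $G_M$. Draw each edge of $G$ as in this embedding if it is an edge of $G_M$, and along its two spokes otherwise. Apart from common ends, two edges can meet only at the hub of their pair. They cross there, because the spokes of a plane wheel appear in rim order.

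(3) Carry out (2) with a good embedding. Every corner of the resulting drawing is a path $sxt$, where $st$ is a rim edge of the hub $x$, and it points out of the triangle $xst$. This excludes B-configurations.

Now take two corners $sxt$ and $syt$. Together with the edge $st$ of $G_M$, they form three internally disjoint $s$–$t$ paths. Two of these paths bound the unbounded face of their union, so one of the corners does, say $sxt$. This corner points out of $xst$, hence into that unbounded face, hence out of the cycle $sxty$. This excludes W-configurations, and Thomassen's theorem applies. ∎

## 5. When a good embedding exists

This section is needed only for straight-line drawings. Assume that $G$, and hence $G_M$, is connected. The *blocks* of $G_M$ are its bridges and its maximal 2-connected subgraphs. Every wheel lies in one block.

Call an edge $e$ of a block $P$ *exposed* if it is not a spoke and the following holds:

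> Whenever two distinct hubs have a common rim edge $st$ and lie in the same component $K$ of $P-\{s,t\}$, the edge $e$ has an end in $K$.

Bridges are exposed. Given a vertex $r$ of $G_M$, let $r_P$ be the vertex of $P$ nearest to $r$. It is the only vertex of $P$ joined to $r$ by a path with no other vertex in $P$. Our condition on $G_M$ is:

> **(★)** There is a vertex $r$ such that every block $P$ has an exposed edge incident with $r_P$.

**Lemma 5.** *If $M$ is the set of crossing pairs of a W-free 1-planar drawing $D$, then $G_M$ satisfies (★).*

*Proof.* Take the plane multigraph $D^+$ from the proof of Lemma 4, and a vertex $r$ on its outer face. Let $P$ be a 2-connected block, drawn as in $D^+$ with all its parallel edges. The path from $r$ to $r_P$ shows that $r_P$ is on the outer face of $P$. Choose an edge $e$ at $r_P$ on that face. It is not a spoke, since spokes are enclosed by their rims. We show that $e$ is exposed.

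Let hubs $x\ne y$ have a common rim edge $st$ and lie in the same component $K$ of $P-\{s,t\}$. Let $Q$ be an $x$–$y$ path in $K$. It meets the cycle $C=sxty$ only at its ends, so it runs on one side of $C$. Its first and last edges are spokes leading to far ends of the corners $sxt$ and $syt$. So both corners point to the side containing $Q$. As $D$ is W-free, $Q$ runs outside $C$.

Suppose $e$ has no end in $K$. By 2-connectivity, $e$ lies on an $s$–$t$ path $Q'$ in $P$. The inner vertices of $Q'$, if any, lie in one component of $P-\{s,t\}$ and include an end of $e$. Hence $Q'$ avoids $K$. The ends of the disjoint paths $Q$ and $Q'$ alternate on $C$, so $Q'$ runs inside $C$. Then $e$ is not on the outer face of $P$, a contradiction. ∎

**Lemma 6.** *If $G_M$ is planar and satisfies (★), then it has a good embedding.*

*Proof.* Let $P$ be a block and let $e$ be an exposed edge at $r_P$. Among the embeddings of $P$ with $e$ on the outer face, choose one with the fewest bad triangles. We claim that it is good.

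Suppose a triangle $xst$ with hub $x$ is bad, and let $\Delta$ be the closed disc it bounds. Let $K$ be the component of $P-\{s,t\}$ containing $x$, and let $H$ be the subgraph formed by the edges of $P$ with an end in $K$. Both neighbours of $x$ in $K$ lie in the interior of $\Delta$. Hence so does all of $H$, apart from the path $sxt$.

The edge $e$ is on the outer face and is not a spoke, so $e\notin H$. Since $e$ is exposed, $x$ is the only hub in $K$ with rim edge $st$.

Erase $H$, keeping $s$ and $t$, and take a lens in $\Delta$ alongside the edge $st$. Redraw $H$ in the lens by a homeomorphism from $\Delta$ that fixes $s$ and $t$ and sends the path $sxt$ to the boundary arc facing the edge $st$. The edge $e$ stays on the outer face. The triangle $xst$ now bounds an empty sliver, so it is no longer bad.

No other triangle changes status. A wheel whose hub is outside $K$ has no vertex in $K$ and has not moved. Every triangle other than $xst$ whose hub is in $K$ lies in $H$, so the homeomorphism carried it along with the other two rim vertices. We have reduced the number of bad triangles, which proves the claim.

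Thus every block $P$ has a good embedding with $r_P$ on its outer face. Assemble the blocks outwards from $r$, drawing each $P$ in a small disc that meets the previous blocks only at $r_P$. Each wheel lies in one block, so the result is good. ∎

## 6. Proof of Theorem 1(a)

A graph has either property if and only if all its components do, and an $\mathrm{MSO}_2$ sentence can be required to hold in every component. So assume that $G$ is connected. Consider the following statement.

> There are 500 templates such that the set $M$ of pairs they generate satisfies:
>
> (i) $M$ is a pairing, and every pair in $M$ has its type in $\mathcal S$;
>
> (ii) $G_M$ is planar;
>
> (iii) in the straight-line case only, $G_M$ satisfies (★).

**The statement is equivalent to the property.** If it holds, Lemma 4(2) gives an $\mathcal S$-drawing. With (iii), Lemmas 6 and 4(3) give a straight-line one.

Conversely, if $G$ has an $\mathcal S$-drawing, take one with the fewest crossings. By Lemmas 3 and 4(1), its set $M$ of crossing pairs is generated by 500 templates and satisfies (i) and (ii). If $G$ has a straight-line $\mathcal S$-drawing, then that drawing is W-free. In this case take instead a W-free $\mathcal S$-drawing with the fewest crossings. The same two lemmas apply, and Lemma 5 gives (iii).

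**The statement is expressible in $\mathrm{MSO}_2$.** A 1-planar graph has an orientation with out-degrees at most 10, so it is 20-degenerate and 21-colourable. The sentence first guesses a proper vertex colouring with colours $1,\dots,21$. A set of darts is then coded by two edge sets, one for the darts that increase the colour and one for those that decrease it. So we can quantify over templates. Connectivity is expressible, and therefore so are the relation "$\{e,f\}\in M$" and condition (i).

Next guess an edge set $X$ consisting of one edge from each pair, and let that edge stand for the pair's hub. The vertex set of $G_M$ is then $V(G)\cup X$, and its adjacency relation is definable:

* an element of $X$ is adjacent to the four ends of the edges in its pair;
* two vertices of $G$ are adjacent if they form an unpaired edge or a rim pair of a member of $M$.

Condition (ii) says that $G_M$ has no $K_5$ or $K_{3,3}$ minor. In (iii), blocks are the maximal vertex sets of size at least two that induce connected graphs without cut vertices. Both conditions thus involve only $X$, vertices, vertex sets, adjacency and connectivity in $G_M$, so they are expressible.

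Courcelle's theorem gives the running time. ∎

## 7. Proof of Theorem 1(b)

Both problems are in NP. For each component, guess the crossing pairs, an embedding of the planarization and its outer face. Then check the types and, in the straight-line case, the absence of B- and W-configurations.

For hardness, fix $\tau\in\mathcal S\cap\{\times,\text{chair},\text{arrow}\}$. We reduce from unary Bin Packing: can items of positive integer sizes $a_1,\dots,a_n$ be packed into $m$ bins of capacity $q$? We may assume that $m\ge3$, by adding bins and equally many items of size $q$. We may also assume that $q$ is even, by doubling $q$ and all sizes.

**Construction.** Steps 1–3 give the graph of Gima, Kobayashi and Okada [8], up to the sizes of the bundles.

1. Take a cycle $C$ of length $mq$, divided by vertices $c_1,\dots,c_m$ into paths $C_1,\dots,C_m$ of length $q$. The path $C_j$ joins $c_j$ to $c_{j+1}$, with indices modulo $m$.
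2. Add two *poles* $u$ and $v$. For each item $i$, add a path on $a_i$ new *item vertices* and join all of them to both poles. Call the edges constructed so far *basic*, and let $L$ be their number.
3. Join each $c_j$ to each pole by a *bundle* of $L+4m$ paths of length two, with new middle vertices.
4. Join $u$ to no vertex of $C$ if $\tau=\times$, to every second vertex of $C$ if $\tau=\text{chair}$, and to every vertex of $C$ if $\tau=\text{arrow}$.

The resulting graph $G$ is built in polynomial time. Deleting $u$, $v$ and $c_1$ leaves a forest of caterpillars, which has pathwidth at most 1. So $G$ has pathwidth at most 4 and a feedback vertex set of size 3. The following two implications prove hardness of both problems.

**A packing gives a straight-line $\{\tau\}$-drawing.** Draw $C$ as the equator of a sphere, with $u$ at the south pole and $v$ at the north pole. Place the paths of the items in bin $j$ one after another on a northern circle of latitude, so that each item vertex is due north of the midpoint of its own edge of $C_j$. This is possible because the bin has load at most $q$. Draw the edges from the poles to item vertices and to $C$ along meridians. Draw the bundles at $c_j$ close to the meridian through $c_j$.

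Every crossing is between an edge $uw$, where $w$ is an item vertex, and an edge $pp'$ of $C$. The vertex $w$ is adjacent to neither $p$ nor $p'$. By step 4, $u$ is adjacent to none, one or both of them, so the crossing has type $\tau$.

Project to the plane from an unused point of the northern hemisphere. The southern hemisphere becomes the inside of $C$. Every corner is on a pair $\{w,p\}$ or $\{u,p\}$, with $w$ an item vertex and $p\in V(C)$.

* A pair $\{w,p\}$ is not an edge and carries at most one corner.
* The corners on $\{u,p\}$, and the edge $up$ if present, lie in the closed disc bounded by $C$. Each of these corners has a far end $w$ outside that disc.

So there is no B- or W-configuration, and Thomassen's theorem straightens the drawing.

**Any 1-planar drawing gives a packing.** Choose one path from each of the $2m$ bundles in turn, so that it crosses no basic edge and no previously chosen path. This is possible: there are fewer than $L+4m$ edges to avoid, and each crosses at most one path of the bundle.

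The chosen paths form $m$ internally disjoint $u$–$v$ paths, the *walls*, one through each $c_j$. They cut the sphere into $m$ discs, each bounded by two walls. No basic edge crosses a wall. Hence $C_j$ runs in a disc $F_j$ bounded by the walls through $c_j$ and $c_{j+1}$. Since $m\ge3$, the discs $F_1,\dots,F_m$ are distinct, so they are all the discs.

Each item path, together with its edges to the poles, lies in one disc $F_j$. Put that item in bin $j$. The vertices $u,c_j,v,c_{j+1}$ occur in this order around $F_j$. Hence, for every item vertex $w$ in $F_j$, the path $uwv$ crosses $C_j$. These paths are edge-disjoint, and each of the $q$ edges of $C_j$ is crossed at most once. So $F_j$ contains at most $q$ item vertices, and bin $j$ has load at most $q$. ∎
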